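\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sur}{\mathbf{Sur}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\NV}{\underline{\mathsf{NV}}}
\newcommand{\Id}{\mathsf{id}}
\newcommand{\Sh}[1]{\underline{#1}}
\newcommand{\Syn}[1]{\mathsf{#1}}
\newcommand{\V}[1]{\vec{\mathsf{#1}}}
\newcommand{\Indep}{{\perp\!\!\!\perp}}

\begin{document}

\title{Ordered Supports and Conditional Independence\\ in Atomic Sheaf Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a simpler proof of Simpson's theorem that atomic conditional
independence is a subsheaf and validates the axioms of his logic of
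equivalence and conditional independence. The hypotheses and definitions are
unchanged. When the maps out of an object are ordered by factorisation,
supports become least elements, pairings become joins, and atomic conditional
independence becomes a relation between three supports. The subsheaf property
holds because both the relation and the supports commute with restriction.
Weak union and contraction, whose original proofs fill an appendix, come from
reading one pasting diagram in two directions. At the end of the paper we also
shorten the proofs of two companion results: that every atomic sheaf on finite
sets and surjections has supports, and that atomic sheaves are the presheaves
sending independent squares to pullbacks.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives a short proof of the main result of Simpson's work on
\emph{atomic sheaf logic}~\cite{simpson}. That work treats three notions of
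conditional independence at once: those of multiteam semantics, of probability
theory and of nominal sets. Its setting is a small category in which all maps
are epimorphic, spans have \emph{pairings}, and there is a system of
\emph{independent pullbacks} satisfying \emph{descent}. The main result has two
parts. First, for atomic sheaves with \emph{supports}, the relation of
\emph{atomic conditional independence} is a
subsheaf~\cite[Theorem~7.10]{simpson}, so that it can be used as a formula of
the internal logic. Second, this logic validates a list of axioms for
equivalence and conditional independence~\cite[Figures~3 and~4]{simpson}. We
prove the first part as Theorem~\ref{thm:subsheaf}, and the second as
Proposition~\ref{prop:equiv} and Theorem~\ref{thm:sound}. No result
of~\cite{simpson} is used in the proofs.

In~\cite{simpson}, a statement of conditional independence is witnessed by a
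diagram containing objects, maps, sheaves and elements, and a support is a
terminal object in a category of factorisations. The proof builds and
transports such data. Our starting point is that, under the stated hypotheses,
the categories of factorisations are preorders. Write $p \le q$ when the map
$p$ factors through the map $q$. The support of an element $x$ is then the
least map $\sigma(x)$ through which $x$ factors, and the independent squares
define a ternary relation $a \perp_c b$ on maps. In this notation,
\begin{equation}
\label{eq:intro}
\text{$x$ and $y$ are independent given $z$}
\quad\Longleftrightarrow\quad
\sigma(x,z) \perp_{\sigma(z)} \sigma(y,z)\,.
\end{equation}
The work now splits into two small lemmas. Lemma~\ref{lem:calculus} concerns
$\perp$ and mentions no sheaves. Lemma~\ref{lem:supports} concerns $\sigma$ and
mentions no independence. The subsheaf property and the axioms can be read off
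from them.

Two further observations remove the longest arguments of the original proof.
For weak union, the comparison map into an independent pullback is already a
witness, so there is no need to prove that a square of supports is an
independent pullback. For the axioms involving equivalence, it is enough to
know that an element is equivalent to each of its restrictions.

Sections~\ref{sec:sheaves} and~\ref{sec:logic} recall atomic sheaves and their
logic, and Section~\ref{sec:equiv} deals with equivalence. The main argument
occupies Sections~\ref{sec:pullbacks} and~\ref{sec:ci}.
Section~\ref{sec:related} compares it with the original and discusses related
work. Two appendices, on which the main argument does not depend, give short
proofs of Theorems~7.7 and~6.6 of~\cite{simpson}. All numbered references
to~\cite{simpson} are to the journal-length arXiv version.

\section{Atomic sheaves}
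\label{sec:sheaves}

Throughout, $\C$ is a small \emph{coconfluent} category, meaning that every
cospan can be completed to a commuting square. We write composition by
juxtaposition. For a presheaf $P$, an element $x \in P(X)$ and a map
$t \colon Y \to X$, the \emph{restriction} $P(t)(x)$ is written $x \cdot t$.

\begin{definition}[Atomic sheaf]
Let $t \colon Y \to X$. An element $y \in P(Y)$ is \emph{$t$-invariant} if
$td = te$ implies $y \cdot d = y \cdot e$. The presheaf $P$ is an
\emph{atomic sheaf} if, for all $t$, each $t$-invariant element equals
$x \cdot t$ for exactly one $x \in P(X)$.
\end{definition}

\noindent
We say simply \emph{sheaf}. Since $x \cdot t$ is always $t$-invariant, sheaves
are \emph{separated}: $x \cdot t = x' \cdot t$ implies $x = x'$. Pointwise
products of sheaves are sheaves.

Call a family of subsets $R(X) \subseteq P(X)$ \emph{stable} if, for all
$x \in P(X)$ and $t \colon Y \to X$,
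\[
x \in R(X) \quad\Longleftrightarrow\quad x \cdot t \in R(Y)\,.
\]
The subsheaves of a sheaf $P$ are exactly its stable families. Indeed, a stable
family is a subpresheaf, and it contains the unique $x$ with $x \cdot t = y$
whenever it contains the $t$-invariant element $y$. Conversely, if $R$ is a
subsheaf containing $x \cdot t$, then $x \cdot t = x' \cdot t$ for some
$x' \in R(X)$, and $x = x'$ by separatedness.

\begin{example}
\label{ex:sur}
Let $\Sur$ be a small version of the category of nonempty finite sets and
surjections. For a set $A$, the functions $\Omega \to A$ form a sheaf $\NV(A)$
under precomposition, the sheaf of \emph{nondeterministic variables}.
\end{example}

\section{Atomic sheaf logic}
\label{sec:logic}

The logic is multisorted and first order. Each sort $\Syn{A}$ denotes a sheaf
$\Sh{A}$, and each relation symbol denotes a subsheaf of the appropriate
product. An assignment $\rho$ at $X$ gives each variable of sort $\Syn{A}$ a
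value in $\Sh{A}(X)$. The forcing relation $X \Vdash_\rho \Phi$ interprets
atomic formulas by membership and equality, and the propositional connectives
classically, without changing $X$. The existential quantifier is given by
\[
X \Vdash_\rho \exists \Syn{x}^{\Syn{A}}.\,\Phi
\quad\Longleftrightarrow\quad
Z \Vdash_{(\rho \cdot f)[\Syn{x} := x]} \Phi
\ \text{ for some $f \colon Z \to X$ and $x \in \Sh{A}(Z)$}\,,
\]
and $\forall$ is $\neg\exists\neg$. Forcing depends only on the values of the
free variables. A formula is \emph{valid} if it is forced at every object under
every assignment. We recall a standard fact (see~\cite[\S VI.7]{MM}).

\begin{lemma}
\label{lem:forcing}
For every $t \colon Y \to X$, we have $X \Vdash_\rho \Phi$ if and only if
$Y \Vdash_{\rho \cdot t} \Phi$.
\end{lemma}

\begin{proof}
We use induction on $\Phi$. The atomic cases are stability and separatedness,
and the connectives are immediate. A witness $(f,x)$ for an existential formula
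at $Y$ gives the witness $(tf,x)$ at $X$. Given a witness $(f,x)$ at $X$,
choose $f', t'$ with $tf' = ft'$. By the induction hypothesis,
$(f', x \cdot t')$ is a witness at $Y$.
\end{proof}

\section{Atomic equivalence}
\label{sec:equiv}

Let $P$ be a sheaf. For $x \in P(X)$ and $x' \in P(X')$, write $x \sim x'$ if
$x \cdot u = x' \cdot u'$ for some maps $u, u'$ with a common domain. For
$X = X'$ this is the \emph{atomic equivalence} of~\cite{simpson}. The benefit
of allowing different objects is that
\begin{equation}
\label{eq:orbit}
x \sim x \cdot t \qquad \text{for every map $t$ into $X$.}
\end{equation}
The relation is clearly reflexive and symmetric. It is also transitive: given
$x \cdot u = x' \cdot u'$ and $x' \cdot v = x'' \cdot v'$, choose $w, w'$ with
$u'w = vw'$, and then $x \cdot uw = x'' \cdot v'w'$.

A list of variables takes its value in the product of its sorts, and the
formula $\V{x} \sim \V{y}$ denotes atomic equivalence on that product.
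Figure~\ref{fig:equiv} shows the axioms. There, $\pi$ is a permutation, and
$\Phi(\V{x})$ and $\Phi(\V{y})$ are obtained by substitution for a list of
distinct variables that includes all free variables of $\Phi$.

\begin{figure}[ht]
\begin{gather*}
\V{x} \sim \V{x} \tag{E1}\\
\V{x} \sim \V{y} \ \to\ \V{y} \sim \V{x} \tag{E2}\\
\V{x} \sim \V{y} \ \wedge\ \V{y} \sim \V{z} \ \to\ \V{x} \sim \V{z} \tag{E3}\\
\V{x} \sim \V{y} \ \to\ \pi(\V{x}) \sim \pi(\V{y}) \tag{E4}\\
\V{x},\Syn{x} \sim \V{y},\Syn{y} \ \to\ \V{x} \sim \V{y} \tag{E5}\\
\V{x} \sim \V{y} \ \wedge\ \Phi(\V{x}) \ \to\ \Phi(\V{y}) \tag{E6}\\
\V{x} \sim \V{x}' \ \to\ \exists \Syn{y}'.\ (\V{x},\Syn{y} \sim \V{x}',\Syn{y}') \tag{E7}
\end{gather*}
\caption{The equivalence axioms}
\label{fig:equiv}
\end{figure}

\begin{proposition}
\label{prop:equiv}
Atomic equivalence is a subsheaf of $P \times P$, and the axioms of
Figure~\ref{fig:equiv} are valid.
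\end{proposition}

\begin{proof}
By~\eqref{eq:orbit} and transitivity, $x \sim x'$ if and only if
$x \cdot t \sim x' \cdot t$, which is stability. Axioms (E1)--(E3) were shown
above. Axioms (E4) and (E5) hold because an equation $x \cdot u = x' \cdot u'$
between tuples can be permuted and projected. The \emph{invariance principle}
(E6) follows from such an equation by Lemma~\ref{lem:forcing}, applied to $u$
and to $u'$. For the \emph{transfer principle} (E7), suppose that $x,x',y$ are
elements at $X$ and $x \cdot u = x' \cdot u'$. Restrict along $u'$ and take
$y' := y \cdot u$. By~\eqref{eq:orbit},
\[
(x,y) \cdot u' \ \sim\ (x,y) \cdot u \ =\ (x' \cdot u',\, y')\,. \qedhere
\]
\end{proof}

\section{Independent pullbacks}
\label{sec:pullbacks}

We write $(f,g;u,v)$ for a commuting square $uf = vg$ with top $f$, left side
$g$, right side $u$ and bottom $v$. Thus the diagram
\begin{equation}
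\label{eq:paste}
\begin{CD}
X @>{e}>> X_e @>{a'}>> X_a \\
@V{b}VV @VV{d'}V @VV{r}V \\
X_b @>>{u}> X_d @>>{v}> X_c
\end{CD}
\end{equation}
has left square $L = (e,b;d',u)$, right square $R = (a',d';r,v)$ and rectangle
$LR = (a'e,b;r,vu)$.

\begin{definition}[Independent pullbacks, descent]
Suppose some commuting squares are designated \emph{independent}. An
independent square $(f,g;u,v)$ is an \emph{independent pullback} if every
independent square on the cospan $u,v$ equals $(fm,gm;u,v)$ for a unique $m$.
The designated squares form an \emph{independent pullback structure} if the
following hold.
\begin{description}
\item[(IP1)] All squares $(f,g;u,\Id)$ are independent.
\item[(IP2)] If $(f,g;u,v)$ is independent, so is $(g,f;v,u)$.
\item[(IP3)] In~\eqref{eq:paste}, if $L$ and $R$ are independent, so is $LR$.
\item[(IP4)] In~\eqref{eq:paste}, if $LR$ is independent and $R$ is an
independent pullback, then $L$ is independent.
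\item[(IP5)] Every cospan has an independent pullback.
\end{description}
The structure satisfies \emph{descent} if a square $(f,g;u,v)$ is independent
whenever $(ft,gt;u,v)$ is independent for some $t$.
\end{definition}

\begin{definition}[Requisite structure]
For maps $f,g$ with a common domain, consider the triples $(q,f',g')$ with
$f = f'q$ and $g = g'q$. A morphism from $(q,f',g')$ to $(q',f'',g'')$ is a map
$r$ with $rq = q'$, $f''r = f'$ and $g''r = g'$. A terminal triple is a
\emph{pairing} of $f,g$. The category $\C$ has the \emph{requisite structure}
if all its maps are epimorphic, all spans have pairings, and it is equipped
with an independent pullback structure satisfying descent.
\end{definition}

\textbf{In this section and the next, $\C$ has the requisite structure.}

For maps $p,q$ with the same domain $X$, write $p \le q$ if $p = rq$ for some
$r$. This $r$ is unique, since $q$ is epimorphic. The relation $\le$ is a
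preorder, and we write $p \equiv q$ when $p \le q \le p$. The first component
of a pairing of $p,q$ is a least upper bound $p \vee q$. For
$t \colon Y \to X$, the maps below $t$ are those of the form $pt$, and
cancelling $t$ gives
\begin{equation}
\label{eq:embed}
pt \le qt \quad\Longleftrightarrow\quad p \le q\,.
\end{equation}

\begin{definition}
For maps $a,b,c$ with the same domain, write $a \perp_c b$ if $c = ra = sb$ for
some (necessarily unique) $r,s$, and the square $(a,b;r,s)$ is independent.
\end{definition}

The next lemma contains all the diagram chasing that the main result needs.

\begin{lemma}
\label{lem:calculus}
The following hold for maps with domain $X$.
\begin{description}
\item[(Q1)] If $c \le a$ then $a \perp_c c$.
\item[(Q2)] If $a \perp_c b$ then $b \perp_c a$.
\item[(Q3)] For $t \colon Y \to X$, we have $a \perp_c b$ if and only if
$at \perp_{ct} bt$.
\item[(Q4)] If $a \le e$, $\ a \perp_c d$ and $e \perp_d b$, then
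$a \perp_c b$.
\item[(Q5)] If $a \perp_c b$, $\ c \le a_0 \le a$ and $c \le b_0 \le b$, then
$a_0 \perp_c b_0$.
\item[(Q6)] If $a \perp_c b$ and $c \le d \le b$, then $e \perp_d b$ for some
$e \ge a$.
\end{description}
Moreover, $\perp$ respects $\equiv$ in each of its three arguments.
\end{lemma}

\begin{proof}
(Q1) and (Q2) are (IP1) and (IP2).

For (Q3), the equations $c = ra = sb$ are equivalent to $ct = rat = sbt$. If
$(a,b;r,s)$ is independent, paste the square $(t,bt;b,\Id)$ on its left, using
(IP1) and (IP3). The converse is descent.

For (Q4), form diagram~\eqref{eq:paste} with $a = a'e$, $\ d = d'e = ub$ and
$c = ra = vd$. The square $L$ is independent because $e \perp_d b$. The square
$R$ is independent by (Q3), applied to $a \perp_c d$ with $t = e$. By (IP3),
$LR$ is independent, that is, $a \perp_c b$.

For (Q5), we have $a_0 \perp_c c$ by (Q1), so $a_0 \perp_c b$ by (Q4) with
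$e = a$ and $d = c$. By (Q2), the same argument lowers $b$ to $b_0$.

For (Q6), write $d = ub$ and $c = ra = vd$, and let $R = (a',d';r,v)$ be an
independent pullback. By (Q5), $a \perp_c d$, so there is a map $e$ with
$a = a'e$ and $d = d'e$. We again have diagram~\eqref{eq:paste}, and this time
$LR$ is independent by assumption. By (IP4), $L$ is independent, that is,
$e \perp_d b$.

Finally, (Q5) lets us replace $a$ and $b$ by equivalent maps. If $a \perp_c b$
and $c' \equiv c$, then $a \perp_{c'} c$ by (Q1) and (Q5), and so
$a \perp_{c'} b$ by (Q4).
\end{proof}

\section{Atomic conditional independence}
\label{sec:ci}

\begin{definition}[Supports]
A \emph{factorisation} of $x \in P(X)$ is a pair $(q,x')$ with
$x = x' \cdot q$. A morphism from $(q,x')$ to $(q',x'')$ is a map $r$ with
$rq = q'$ and $x'' \cdot r = x'$. A \emph{support} for $x$ is a terminal
factorisation, and $P$ \emph{has supports} if each of its elements has one.
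\end{definition}

We extend the order notation to elements, writing $x \le q$ if
$x = x' \cdot q$ for some $x'$. Clearly $x \le q \le q'$ implies $x \le q'$,
and $(x,y) \le q$ holds if and only if $x \le q$ and $y \le q$.

\begin{lemma}
\label{lem:supports}
Let $P,Q$ be sheaves, and let $x \in P(X)$ and $y \in Q(X)$.
\begin{enumerate}
\item A factorisation $(c,x')$ of $x$ is a support if and only if $c$ is least
among the maps $q$ with $x \le q$. We then write $\sigma(x)$ for $c$, which is
determined up to $\equiv$.
\item If $P$ and $Q$ have supports, so does $P \times Q$, and
$\sigma(x,y) \equiv \sigma(x) \vee \sigma(y)$.
\item If $P$ has supports, then $\sigma(x \cdot t) \equiv \sigma(x)\,t$ for
every $t \colon Y \to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(q,x')$ and $(q',x'')$ be factorisations of $x$. If $rq = q'$ then
$x'' \cdot r \cdot q = x' \cdot q$, so $x'' \cdot r = x'$ by separatedness.
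Hence there is exactly one morphism from the first to the second when
$q' \le q$, and there is none otherwise.

(2) By (1), $(x,y) \le q$ if and only if $\sigma(x) \le q$ and
$\sigma(y) \le q$.

(3) Since $x \cdot t \le t$, we have $\sigma(x \cdot t) = ct$ for some $c$.
For every map $q$ with domain $X$, equivalence~\eqref{eq:embed}, part (1) and
separatedness give, in turn,
\[
c \le q \iff ct \le qt \iff x \cdot t \le qt \iff x \le q\,.
\]
So $c \equiv \sigma(x)$.
\end{proof}

\begin{definition}[Atomic conditional independence]
\label{def:ci}
Let $\Sh{A},\Sh{B},\Sh{C}$ be sheaves with supports. A triple
$(x,y,z) \in (\Sh{A} \times \Sh{B} \times \Sh{C})(X)$ belongs to
$\Indep_{\Sh{A},\Sh{B}|\Sh{C}}(X)$ if there are an independent square
$(a,b;r,s)$ and elements $x',y',z'$ such that $x = x' \cdot a$,
$\ y = y' \cdot b$, and $(ra,z')$ is a support for $z$.
\end{definition}

\noindent
This is the definition in~\cite{simpson}, which also gives names to the
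elements $z' \cdot r$ and $z' \cdot s$. In our notation, it asks for maps $a,b$
with
\[
x \le a\,, \qquad y \le b\,, \qquad a \perp_{\sigma(z)} b\,.
\]
We call such a pair $(a,b)$ a \emph{witness}.

\begin{theorem}
\label{thm:subsheaf}
For sheaves $\Sh{A},\Sh{B},\Sh{C}$ with supports,
\begin{equation}
\label{eq:formula}
(x,y,z) \in \Indep_{\Sh{A},\Sh{B}|\Sh{C}}(X)
\quad\Longleftrightarrow\quad
\sigma(x,z) \perp_{\sigma(z)} \sigma(y,z)\,,
\end{equation}
and $\Indep_{\Sh{A},\Sh{B}|\Sh{C}}$ is a subsheaf of
$\Sh{A} \times \Sh{B} \times \Sh{C}$.
\end{theorem}

\begin{proof}
The right-hand side of~\eqref{eq:formula} provides a witness. Conversely, any
witness $(a,b)$ satisfies $\sigma(z) \le \sigma(x,z) \le a$ and
$\sigma(z) \le \sigma(y,z) \le b$, so (Q5) gives the right-hand side.
Restricting $x,y,z$ along a map $t$ precomposes each of the three supports with
$t$, by Lemma~\ref{lem:supports}(3). By (Q3), this does not change the truth
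value of the right-hand side. The relation is therefore stable.
\end{proof}

\begin{example}
In $\Sur$, a square is independent when its apex surjects onto the
set-theoretic pullback. For $x \in \NV(A)(\Omega)$, the map $\sigma(x)$ is $x$
regarded as a surjection onto its image. So~\eqref{eq:formula} says that
whenever $(\alpha,\gamma)$ is a value of $(x,z)$ and $(\beta,\gamma)$ is a
value of $(y,z)$, the triple $(\alpha,\beta,\gamma)$ is a value of $(x,y,z)$.
This is the multiteam notion of conditional independence.
\end{example}

Now let every sort denote a sheaf with supports, and interpret the formula
$\V{x} \perp \V{y} \mid \V{z}$ by the subsheaf of Theorem~\ref{thm:subsheaf}.
Nonempty lists take values in sheaves with supports, by
Lemma~\ref{lem:supports}(2). Since Definition~\ref{def:ci} requires a support
for $z$, the conditioning list may be empty provided that the terminal sheaf
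has supports, as it does when $\C$ has a terminal object. The other lists may
always be empty, because we only take supports of tuples that contain the
conditioning list.

\begin{figure}[ht]
\begin{gather*}
\V{x} \perp \V{y} \mid \V{z} \ \to\
  \pi(\V{x}) \perp \pi'(\V{y}) \mid \pi''(\V{z}) \tag{I1}\\
\V{x} \perp \V{y} \mid \V{y} \tag{I2}\\
\V{x} \perp \V{y} \mid \V{z} \ \to\ \V{y} \perp \V{x} \mid \V{z} \tag{I3}\\
\V{x} \perp \V{y},\V{z} \mid \V{w} \ \to\ \V{x} \perp \V{y} \mid \V{w} \tag{I4}\\
\V{x} \perp \V{y},\V{z} \mid \V{w} \ \to\ \V{x} \perp \V{y} \mid \V{z},\V{w} \tag{I5}\\
\V{x} \perp \V{y} \mid \V{z},\V{w} \ \wedge\ \V{x} \perp \V{z} \mid \V{w}
  \ \to\ \V{x} \perp \V{y},\V{z} \mid \V{w} \tag{I6}\\
\exists \V{y}.\ (\V{y},\V{w} \sim \V{x},\V{w} \ \wedge\
  \V{y} \perp \V{z} \mid \V{w}) \tag{I7}
\end{gather*}
\caption{The conditional independence axioms}
\label{fig:ci}
\end{figure}

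\begin{theorem}
\label{thm:sound}
The axioms of Figure~\ref{fig:ci} are valid.
\end{theorem}

\begin{proof}
Let $x,y,z,w$ be the values of the free lists at an object $X$.

Permuting a tuple does not change the maps above it, which gives (I1). For
(I2), the pair $(\Id_X,\sigma(y))$ is a witness by (Q1). Axiom (I3) is (Q2).
For (I4), a witness for the premise is a witness for the conclusion.

For \emph{weak union} (I5), the premise is
$\sigma(x,w) \perp_{\sigma(w)} \sigma(y,z,w)$. Applying (Q6) with
$d = \sigma(z,w)$ gives $e \ge \sigma(x,w)$ such that
$e \perp_{\sigma(z,w)} \sigma(y,z,w)$. This is a witness for the conclusion.

For \emph{contraction} (I6), the premises are
\[
\sigma(x,z,w) \perp_{\sigma(z,w)} \sigma(y,z,w)
\qquad\text{and}\qquad
\sigma(x,w) \perp_{\sigma(w)} \sigma(z,w)\,.
\]
Since $\sigma(x,w) \le \sigma(x,z,w)$, (Q4) gives
$\sigma(x,w) \perp_{\sigma(w)} \sigma(y,z,w)$.

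For \emph{independent existence} (I7), put $c := \sigma(w)$ and take an
independent square $(q,p;c,c)$. Restrict along $p$ and take $y := x \cdot q$.
Since $w \le c$ and $cq = cp$, we have $w \cdot q = w \cdot p$. Hence,
by~\eqref{eq:orbit},
\[
(y,\, w \cdot p) \ =\ (x,w) \cdot q \ \sim\ (x,w) \cdot p\,.
\]
Also $y \le q$, $\ z \cdot p \le p$ and $q \perp_{cp} p$, where
$cp \equiv \sigma(w \cdot p)$ by Lemma~\ref{lem:supports}(3). So $(q,p)$
witnesses that $y$ and $z \cdot p$ are independent given $w \cdot p$. Thus (I7)
is forced at the domain of $p$, and hence at $X$ by Lemma~\ref{lem:forcing}.
\end{proof}

\noindent
The \emph{existence preservation} schema of~\cite[Theorem~7.13]{simpson} is
derived there from the axioms by pure logic, and that derivation needs no
change.

\section{Discussion and related work}
\label{sec:related}

\subsection{Relationship with the original proof}

To our knowledge, the argument in~\cite{simpson} is the only earlier proof of
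these results. The definitions and statements are Simpson's. So are the use of
supports as canonical witnesses (his Lemma~7.9), the roles of (IP4) and (IP3)
in weak union and contraction, and the choice of square for independent
existence. His Lemma~7.9, Theorem~7.10, Lemma~7.12 and Appendix~B use sixteen
diagrams, where we use one. The saving comes from four places.
\begin{itemize}
\item Lemma~7.2, Proposition~7.4 and Lemma~7.9 of~\cite{simpson} construct
morphisms of factorisations, and check compatibility, uniqueness or
invertibility for them. Lemma~\ref{lem:supports}(1) makes all such checks
automatic, and leaves only inequalities.
\item The original subsheaf proof transports a witness in each direction. The
right-hand side of~\eqref{eq:formula} has no witness to transport, and the two
directions form one equivalence.
\item For weak union, the original proof assembles a $3 \times 3$ grid of
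objects from supports. It shows by pasting and descent that one square of the
grid is independent, and then, by constructing mutually inverse maps, that this
square is an independent pullback. Only then does it apply (IP4). We apply
(IP4) to the independent pullback supplied by (IP5), and never need to identify
its apex.
\item The original treatment of equivalence uses coconfluence three times for
closure under restriction and twice for transfer, and it constructs a symmetry
of an independent pullback for independent existence. These steps are all
replaced by~\eqref{eq:orbit} and transitivity.
\end{itemize}

\subsection{Orders, supports and independent squares}

Treating conditional independence as a ternary relation on a preorder with
joins is the idea of Dawid's \emph{separoids}~\cite{dawid}. Dawid and
Studen\'y~\cite{DS} derive the semigraphoid laws from axioms for a conditional
product, and Simpson~\cite{simpson18} obtains reasoning principles for
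conditional independence from an earlier categorical axiomatisation. We claim
no novelty for the laws in Lemma~\ref{lem:calculus} themselves. With the arrows
reversed, (Q4) and (Q6) are forms of transitivity and base monotonicity in
model theory. Lieberman, Rosick\'y and Vasey~\cite[Lemma~3.23]{LRV} likewise
obtain base monotonicity by forming an independent amalgam and comparing it
with the given square.

Least supports, and the formula for the support of a pair, are familiar from
nominal sets~\cite{pitts}. Presheaves with minimal supports are studied by Li
\emph{et al.}~\cite[Appendix~C.3]{LAJAH}. The relation $\sim$ of
Section~\ref{sec:equiv} is the standard relation of lying in the same connected
component of the category of elements. Independent pullbacks have since been
constructed from Markov categories by Stein~\cite{stein}, related to dagger
categories by Di~Meglio \emph{et al.}~\cite{DHLPS}, and applied to program
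semantics by Ho, Wu and Raad~\cite{HWR}.

\appendix

\section{Supports over finite surjections}
\label{app:sur}

Theorem~7.7 of~\cite{simpson} says that every sheaf on $\Sur$ has supports. It
is proved there by showing that sheaves send pushouts to pullbacks, using
iterated composites of relations. (An unpublished proof of the pushout property
by Joyal is also mentioned.) We instead write the support down. The test used
below resembles the test for an inessential variable in universal algebra. A
similar chain of parallel maps appears in~\cite[Lemma~2.1]{marques}.

For $\omega \in \Omega$, let $e_\omega \colon \Omega + 1 \to \Omega$ be the
surjection that is the identity on $\Omega$ and sends the extra point to
$\omega$.

\begin{theorem}
Let $P$ be a sheaf on $\Sur$ and $x \in P(\Omega)$. Define
$\omega \approx \omega'$ to mean $x \cdot e_\omega = x \cdot e_{\omega'}$. Then
$x$ has a support, whose map is the quotient
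$c \colon \Omega \to \Omega/{\approx}$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:supports}(1), whose proof needs only that maps are
epimorphic. Suppose $x \le q$. If $q(\omega) = q(\omega')$ then
$q e_\omega = q e_{\omega'}$, so $\omega \approx \omega'$. Hence $c \le q$. It
remains to show $x \le c$, for which it suffices that $x$ be $c$-invariant.

Suppose first that $g,g' \colon W \to \Omega$ agree away from a point $w$, that
$g(w) \approx g'(w)$, and that $g$ maps $W \setminus \{w\}$ onto $\Omega$. Let
$h \colon W \to \Omega + 1$ agree with $g$ away from $w$ and send $w$ to the
extra point. Then $h$ is surjective, $g = e_{g(w)}h$ and $g' = e_{g'(w)}h$.
Therefore $x \cdot g = x \cdot g'$.

Now let $d,d' \colon Z \to \Omega$ be surjections with $cd = cd'$. Among maps
$Z + Z \to \Omega$, pass from the copairing $[d,d]$ to $[d,d']$, and then to
$[d',d']$, changing one value at a time. At each step the other copy of $Z$
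maps onto $\Omega$, so the previous paragraph applies. Thus
$x \cdot d \cdot \nabla = x \cdot d' \cdot \nabla$, where
$\nabla \colon Z + Z \to Z$ is the codiagonal. By separatedness,
$x \cdot d = x \cdot d'$.
\end{proof}

\section{Sheaves and independent squares}
\label{app:squares}

The following is Theorem~6.6 of~\cite{simpson}. The original proof uses a
pasting lemma for independent pullbacks. The one below needs neither that lemma
nor (IP4). The easy converse direction is as in~\cite{simpson}.

\begin{theorem}
Let $\C$ be any small category with an independent pullback structure. A
presheaf $P$ is a sheaf if and only if it sends independent squares to
pullbacks in $\Set$.
\end{theorem}

\begin{proof}
Let $P$ be a sheaf, let $(f,g;u,v)$ be independent, and suppose
$y \cdot f = z \cdot g$. By separatedness, the corresponding equation holds for
the independent pullback of $u,v$. It therefore holds for \emph{every}
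independent square on $u,v$.

To see that $y$ is $u$-invariant, suppose $us = us'$, and choose an independent
square $(k,h;us,v)$. Pasting $(s,us;u,\Id)$ on its right shows that
$(sk,h;u,v)$ is independent. The same holds with $s'$ in place of $s$. So
$y \cdot s \cdot k = z \cdot h = y \cdot s' \cdot k$, and hence
$y \cdot s = y \cdot s'$.

Thus $y = w \cdot u$ for a unique $w$. Since
$w \cdot v \cdot g = y \cdot f = z \cdot g$, we also have $w \cdot v = z$. This
is the pullback property.

Conversely, let $y$ be $t$-invariant and choose an independent square
$(p,q;t,t)$. Then $y \cdot p = y \cdot q$, so the pullback property gives a
unique $x$ with $y = x \cdot t$.
\end{proof}

\end{document}
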